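# A SHORT PROOF OF THE HEAT KERNEL ASYMPTOTICS IN BENEDICKS DOMAINS

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short proof of the theorems of Collet, Martínez and San Martín on the large time behaviour of the heat kernel and of the survival probability in a general Benedicks domain. Fatou's lemma gives a lower bound for the heat kernel on the diffusive scale, and a computation of the total mass shows that this bound is exact. The result is a single explicit formula, valid whatever the dimension of the cone of positive harmonic functions.

*Keywords:* Benedicks domains, Dirichlet heat kernel, ratio limit theorems.

*AMS classification:* 60J65, 31B05, 35K08

## I. Introduction and main results.

Davies [D.] conjectured that the ratios of the values of a heat kernel converge at large times; see [P.] for a discussion. For Brownian motion killed on a closed subset of a hyperplane, Collet, Martínez and San Martín treated compact holes in [C.M.SM.1] and the general case in [C.M.SM.2]. They also showed that the rate of decay of the kernel detects the dimension of the cone of harmonic functions studied by Benedicks [B.]. The purpose of this note is to prove both theorems of [C.M.SM.2], in full, by a simpler argument.

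Let $d\ge 2$. Write $x=(\vec x,x_d)$ for the points of $\mathbf R^d$, and let $\Pi=\{x_d=0\}$. A Benedicks domain is a set $\Omega=(\mathbf R^d\setminus\Pi)\cup D$, where $D$ is a nonempty, proper, relatively open subset of $\Pi$, and every point of $\partial\Omega=\Pi\setminus D$ is regular for the Dirichlet problem. Let $\mathcal P_\Omega$ be the cone of nonnegative harmonic functions in $\Omega$ which tend to zero at every point of $\partial\Omega$.

The statements below rest on the following description of this cone, due to Benedicks [B.]. Its dimension is one or two. In the second case it is generated by a function $u_1$ and its mirror image $u_2(\vec x,x_d)=u_1(\vec x,-x_d)$, which satisfy

$$\lim_{x_d\to+\infty}\frac{u_1(\vec x,x_d)}{|x_d|}=1,\qquad \lim_{x_d\to-\infty}\frac{u_1(\vec x,x_d)}{|x_d|}=0,\qquad v_s(x):=u_1(x)+u_2(x)\ge |x_d| . \tag{1}$$

Let $X_t$ be a standard Brownian motion, $T$ its exit time from $\Omega$, and $p_t(x,y)$ the transition density of the motion killed at time $T$.

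**Theorem 1** ([C.M.SM.2])**.** *For all $x,y\in\Omega$, the limit of $t^{1+d/2}p_t(x,y)$ as $t\to\infty$ exists in $(0,\infty]$.*

*If $\mathcal P_\Omega$ has dimension one, this limit is infinite for every pair $(x,y)$, and for every nonzero $u\in\mathcal P_\Omega$ and all $x_1,\dots,x_4\in\Omega$,*

$$\lim_{t\to\infty}\frac{p_t(x_1,x_2)}{p_t(x_3,x_4)}=\frac{u(x_1)u(x_2)}{u(x_3)u(x_4)} .$$

*If $\mathcal P_\Omega$ has dimension two, the limit is finite for every pair $(x,y)$, and*

$$\lim_{t\to\infty}t^{1+d/2}p_t(x,y)=\frac{2}{(2\pi)^{d/2}}\big(u_1(x)u_1(y)+u_2(x)u_2(y)\big).$$

The survival probability obeys the same alternative.

**Theorem 2** ([C.M.SM.2])**.** *For all $x\in\Omega$, the limit of $\sqrt t\,\mathbf P_x(T>t)$ as $t\to\infty$ exists in $(0,\infty]$.*

*If $\mathcal P_\Omega$ has dimension one, this limit is infinite for every $x$, and for every nonzero $u\in\mathcal P_\Omega$ and all $x,y\in\Omega$,*

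$$\lim_{t\to\infty}\frac{\mathbf P_x(T>t)}{\mathbf P_y(T>t)}=\frac{u(x)}{u(y)} .$$

*If $\mathcal P_\Omega$ has dimension two, the limit equals $\sqrt{2/\pi}\;v_s(x)$ for every $x$.*

In particular, the value of either limit at a single pair or point determines the dimension.

The proof in [C.M.SM.2] is the only earlier one we know for general $D$. It first establishes an upper bound on $p_t(x,y)$ uniform in $x$ and $y$, by an induction on time scales which combines an inequality of Nash type with a Phragmén–Lindelöf argument. It then identifies the accumulation points of $t^{1+d/2}p_t$ through several estimates of Herglotz integrals. Here both stages are replaced by one computation with the starting point fixed (Lemma 3), which gives the limits for the kernel and for the survival probability together. We also prove the ratio limits in dimension one, for which [C.M.SM.2] refers to [C.M.SM.1]. Apart from Benedicks' description of the cone, only classical facts on Brownian motion and the heat equation are used.

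Several ingredients come from earlier work.

- The first passage formula (2) is used in [C.M.SM.1] and [C.M.SM.2]. The integral in (3) appears in [C.M.SM.2], where it serves to bound an error term. Our observation is that it gives the exact main term.
- The limit (5) is an instance of the Tauberian theorems for the quadratic variation of a local martingale (see [E.L.Y.], [T.]). We prove it directly.
- Deducing a local limit from a diffusive one by cutting the time interval is a familiar method for random walks in cones [D.W.]. A diffusive limit of the same kind as ours is obtained for multicone domains in [C.D.M.PW.SM.].
- For the ratio limits we follow the compactness and reflection scheme of [C.M.SM.1] and the log-convexity argument of [D.].

Section II contains the main computation and the proof of Theorem 1. Theorem 2 is deduced in section III. An elementary reflection inequality, used in both sections, is proved in the appendix.

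## II. Large time limit of the heat kernel.

Put $\kappa=\sqrt{2/\pi}$ and

$$g_t(z)=\frac{e^{-|z|^2/2t}}{(2\pi t)^{d/2}},\qquad k_t(z)=\frac{|z_d|}{t}\,g_t(z),\qquad p^H_t(x,z)=g_t(z-x)\big(1-e^{-2(x_dz_d)^+/t}\big).$$

Let $\tau$ be the hitting time of $\Pi$. By the reflection principle, $p^H_t$ is the density of the motion killed at time $\tau$. For $z\notin\Pi$, the law of $(\tau,X_\tau)$ under $\mathbf P_z$ is $k_r(z-\xi)\,dr\,d\xi$, where $d\xi$ is Lebesgue measure on $\Pi$.

The kernel $p_t$ is positive, continuous and symmetric on $\Omega\times\Omega$, and it solves the heat equation in each variable. It is given by Hunt's formula $p_t(z,x)=g_t(z-x)-\mathbf E_z\big(g_{t-T}(X_T-x);\,T<t\big)$. We subtract the corresponding formula for $p^H_t$ and apply the strong Markov property at $\tau\le T$. By symmetry this gives, for $x\in\Omega$ and $z\notin\Pi$,

$$p_t(x,z)=p^H_t(x,z)+\int_0^t ds\int_D p_s(x,\xi)\,k_{t-s}(z-\xi)\,d\xi . \tag{2}$$

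For $x\in\Omega$ define

$$m_x(s)=\int_D p_s(x,\xi)\,d\xi,\qquad v(x)=|x_d|+\int_0^\infty m_x(s)\,ds , \tag{3}$$

so that $|x_d|<v(x)\le\infty$. We have $\int|z_d|\,k_r(z)\,dz=1$ and $\int |z_d|\,p^H_t(x,z)\,dz=|x_d|$. Integrating (2) against $|z_d|$ therefore yields

$$v(x)=\lim_{t\to\infty}\int_\Omega p_t(x,z)\,|z_d|\,dz . \tag{4}$$

**Lemma 3.** *For all $x,y\in\Omega$, whether $v(x)$ and $v(y)$ are finite or not,*

$$\lim_{t\to\infty}\sqrt t\;\mathbf P_x(T>t)=\kappa\,v(x), \tag{5}$$

$$\lim_{t\to\infty}t^{1+d/2}p_t(x,y)=\frac{v(x)v(y)+x_dy_d}{(2\pi)^{d/2}} . \tag{6}$$

**Proof.** For $z\notin\Pi$ consider the positive functions

$$f^x_t(z)=t^{(d+1)/2}\,p_t(x,\sqrt t\,z),\qquad f^x(z)=\big(v(x)|z_d|+x_dz_d\big)\,g_1(z).$$

A change of variables and the semigroup property give

$$\int f^x_t=\sqrt t\;\mathbf P_x(T>t),\qquad \int f^x_tf^y_t=t^{1+d/2}\,p_{2t}(x,y),$$

while Gaussian integration gives

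$$\int f^x=\kappa\, v(x),\qquad \int f^xf^y=\frac{v(x)v(y)+x_dy_d}{2^{1+d/2}\,(2\pi)^{d/2}} .$$

So we have to show that $\int f^x_t\to\int f^x$ and $\int f^x_tf^y_t\to\int f^xf^y$.

We begin with the lower bounds. For fixed $s>0$, $\xi\in\Pi$ and $z\notin\Pi$, as $t\to\infty$,

$$t^{(d+1)/2}k_{t-s}(\sqrt t\,z-\xi)\to|z_d|\,g_1(z),\qquad t^{(d+1)/2}p^H_t(x,\sqrt t\,z)\to\big(|x_d||z_d|+x_dz_d\big)g_1(z).$$

Fatou's lemma applied to (2) thus gives

$$\liminf_{t\to\infty}f^x_t(z)\ge f^x(z). \tag{7}$$

By Fatou's lemma again, $\liminf\int f^x_t\ge\int f^x$ and $\liminf\int f^x_tf^y_t\ge\int f^xf^y$. This proves (5) and (6) whenever their right hand sides are infinite.

Assume now that $v(x)<\infty$. Since $\int k_r=\kappa/\sqrt r$, integrating (2) in $z$ gives

$$\mathbf P_x(T>t)=\mathbf P_x(\tau>t)+\kappa\int_0^t\frac{m_x(s)}{\sqrt{t-s}}\,ds .$$

Let $F(t)=\int_0^t\mathbf P_x(T>r)\,dr$. From $\sqrt r\,\mathbf P_x(\tau>r)\to\kappa|x_d|$ and monotone convergence we get

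$$\frac{F(t)}{\sqrt t}=\frac1{\sqrt t}\int_0^t\mathbf P_x(\tau>r)\,dr+2\kappa\int_0^t m_x(s)\sqrt{1-s/t}\;ds\;\longrightarrow\;2\kappa\,v(x).$$

The survival probability is nonincreasing in time, so for $0<\theta<1$,

$$\sqrt t\;\mathbf P_x(T>t)\le\frac{F(t)-F(\theta t)}{(1-\theta)\sqrt t}\;\longrightarrow\;\frac{2\kappa\,v(x)}{1+\sqrt\theta}.$$

Letting $\theta\to1$ completes the proof of (5).

We finish with Scheffé's argument. By (7), the function $(f^x-f^x_t)^+$ tends to zero pointwise, and it is dominated by $f^x\in L^1$. Together with (5) this gives

$$\|f^x_t-f^x\|_1=\int f^x_t-\int f^x+2\int(f^x-f^x_t)^+\;\longrightarrow\;0 .$$

The semigroup property and the bound $p_{t/2}\le(\pi t)^{-d/2}$ give $p_t(x,\cdot)\le(\pi t)^{-d/2}\,\mathbf P_x(T>t/2)$. Hence $\|f^x_t\|_\infty$ stays bounded as $t\to\infty$, by (5). Since $f^x$ is bounded too, $f^x_t\to f^x$ in $L^2$. If also $v(y)<\infty$, the same holds for $y$, and therefore $\int f^x_tf^y_t\to\int f^xf^y$. QED

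It remains to relate $v$ to the cone and to obtain the ratio limits. Both will follow from the next lemma. We use three classical facts.

- *Harnack inequality* [M.]. For each compact $K\subset\Omega$ there is a constant $C$ such that $w_t(x)\le C\,w_{t+1}(x')$ for all $x,x'\in K$, all $t\ge1$, and all nonnegative solutions $w$ of the heat equation in $(0,\infty)\times\Omega$.
- *Compactness.* A locally uniformly bounded sequence of solutions of the heat equation has a subsequence which converges locally uniformly to a solution.
- *Regularity* ([K.S.], Theorem 4.2.12). If $\xi\in\partial\Omega$ is regular and $\delta>0$, then $\mathbf P_x(T>\delta)\to0$ as $x\to\xi$ in $\Omega$.

**Lemma 4.** *Fix $y\in\Omega$, and let $w_t(x)$ stand for either $p_t(x,y)$ or $\mathbf P_x(T>t)$. Suppose that*

*(a) $w_t(y)$ is nonincreasing in $t$, and for each $R$ there is a constant $C_R$ such that $w_t(x)\le C_R\,w_t(y)$ for all $t\ge1$ and all $x\in\Omega$ with $|x|\le R$;*

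*(b) $w_{t+s}(x)-w_t(x)=o\big(w_t(y)\big)$ as $t\to\infty$, for each $x\in\Omega$ and $s>0$.*

*Then every sequence $t_n\to\infty$ has a subsequence along which $w_{t_n}/w_{t_n}(y)$ converges pointwise to an element of $\mathcal P_\Omega$. In particular, if $\mathcal P_\Omega$ is generated by one function $u$, then $w_t(x)/w_t(y)\to u(x)/u(y)$ as $t\to\infty$.*

**Proof.** We may take $t_n\ge1$. The functions $W_n(s,x)=w_{t_n+s}(x)/w_{t_n}(y)$ solve the heat equation, and by (a) they are at most $C_R$ for $s\ge0$ and $|x|\le R$. Along a subsequence they converge to a solution in $(0,\infty)\times\Omega$. By (b), $W_n(s,x)-W_n(0,x)\to0$. So the limit is a function $h(x)\ge0$ independent of $s$, hence harmonic, and $h(x)=\lim W_n(0,x)$.

To find the boundary values of $h$, let $\rho=\min\big(1,\inf\{s:|X_s-X_0|=1\}\big)$. For $|x|\le R$ the strong Markov property gives

$$W_n(1,x)=\mathbf E_x\big(W_n(1-\rho,X_\rho);\,T>\rho\big)\le C_{R+1}\,\mathbf P_x(T>\rho).$$

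Therefore $h(x)\le C_{R+1}\big(\mathbf P_x(T>\delta)+\mathbf P_x(\rho\le\delta)\big)$ for every $\delta>0$. The first probability tends to zero when $x$ tends to a boundary point. The second does not depend on $x$ and tends to zero with $\delta$. Thus $h\in\mathcal P_\Omega$.

Since $h(y)=1$, the only possible limit in dimension one is $u/u(y)$. QED

**Proof of Theorem 1.** Fix $y\in\Omega$. We first check the hypotheses of Lemma 4 for $w_t(x)=p_t(x,y)$. Let

$$a(t)=p_t(y,y)=\|p_{t/2}(y,\cdot)\|_2^2 .$$

This function is nonincreasing, because the semigroup contracts $L^2$. Put $e=(\vec 0,2)$ and $\hat x=(\vec x,1+|x_d-1|)$. The points $y$, $e$ and all the $\hat x$ with $|x|\le R$ lie in one compact subset of $\Omega$. For $t\ge1$ and $|x|\le R$, the Harnack inequality and Lemma A of the appendix give

$$p_t(x,y)\le C\,p_{t+1}(x,e)\le C\,p_{t+1}(\hat x,e)\le C^2p_{t+2}(y,e)\le C^3a(t+3)\le C^3a(t).$$

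This is (a).

By the Cauchy–Schwarz inequality $a\big((t+t')/2\big)^2\le a(t)a(t')$, so $\log a$ is convex. For fixed $s>0$, the ratio $a(t+s)/a(t)$ therefore increases to a limit which is at most $1$. A limit less than $1$ would force $a$ to decay exponentially, contrary to (6). Hence $a(t+s)/a(t)\to1$. Another use of the Cauchy–Schwarz inequality gives

$$\begin{aligned}|p_{t+s}(x,y)-p_t(x,y)|^2&\le\|p_{t/2}(x,\cdot)\|_2^2\;\|p_{t/2+s}(y,\cdot)-p_{t/2}(y,\cdot)\|_2^2\\&=p_t(x,x)\,\big(a(t+2s)-2a(t+s)+a(t)\big).\end{aligned}$$

For fixed $x$, the first factor is $O(a(t))$ by two applications of the Harnack inequality, and the second factor is $o(a(t))$. This is (b).

We now show that $v$ decides the dimension. Suppose that $v(y)<\infty$ for some $y$. By (6), for every $x\in\Omega$,

$$\lim_{t\to\infty}\frac{p_t(x,y)}{p_t(y,y)}=\frac{v(x)v(y)+x_dy_d}{v(y)^2+y_d^2}.$$

By Lemma 4, this function of $x$ is finite and belongs to $\mathcal P_\Omega$. The function $x_d$ is harmonic and vanishes on $\partial\Omega$, and $v(x)>|x_d|$. It follows that $v+x_d$ and $v-x_d$ belong to $\mathcal P_\Omega$. They are not proportional, since their difference changes sign. So the cone has dimension two.

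Consequently, if the dimension is one, then $v\equiv\infty$ and the limit (6) is infinite for every pair. In this case Lemma 4 and the symmetry of the kernel give

$$\frac{p_t(x_1,x_2)}{p_t(x_3,x_4)}=\frac{p_t(x_1,x_2)}{p_t(x_3,x_2)}\cdot\frac{p_t(x_2,x_3)}{p_t(x_4,x_3)}\;\longrightarrow\;\frac{u(x_1)}{u(x_3)}\cdot\frac{u(x_2)}{u(x_4)} .$$

Finally, let the dimension be two. Since $v_s$ is nonnegative and harmonic, $\int_\Omega p_t(x,z)v_s(z)\,dz\le v_s(x)$. With (1) and (4) this gives $|x_d|\le v(x)\le v_s(x)$. Thus $v$ is finite, and $v(\vec x,x_d)/|x_d|\to1$ as $x_d\to\pm\infty$. As shown above, the functions $v\pm x_d$ then lie in the cone, so they are combinations of $u_1$ and $u_2$. Dividing by $|x_d|$ and letting $x_d\to\pm\infty$ identifies the coefficients:

$$v+x_d=2u_1,\qquad v-x_d=2u_2,\qquad v=v_s . \tag{8}$$

Hence $v(x)v(y)+x_dy_d=2\big(u_1(x)u_1(y)+u_2(x)u_2(y)\big)$, and (6) is the stated formula. QED

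## III. Large time limit of the survival probability.

**Proof of Theorem 2.** If $\mathcal P_\Omega$ has dimension two, the result is (5) combined with (8).

If the dimension is one, we have seen that $v\equiv\infty$, so $\sqrt t\,\mathbf P_y(T>t)\to\infty$ for every $y$ by (5). It only remains to check the hypotheses of Lemma 4 for $w_t(x)=\mathbf P_x(T>t)$, which is nonincreasing in $t$. For $t\ge1$ and $|x|\le R$, Lemma A and the Harnack inequality give

$$w_t(x)\le w_t(\hat x)\le C\,w_{t+1}(y)\le C\,w_t(y),$$

which is (a). A path killed between the times $t$ and $t+s$ must meet $\Pi$ in that interval, and the last coordinate of $X_t$ has density at most $(2\pi t)^{-1/2}$. Hence

$$0\le w_t(x)-w_{t+s}(x)\le\frac1{\sqrt{2\pi t}}\int_{\mathbf R}\mathbf P_{(\vec0,r)}(\tau\le s)\,dr=\frac2\pi\sqrt{\frac st}=o\big(w_t(y)\big),$$

which is (b). QED

## Appendix: a reflection inequality.

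The point $\hat x=(\vec x,1+|x_d-1|)$ equals $x$ when $x_d\ge1$. Otherwise it is the mirror image of $x$ in the hyperplane $\{x_d=1\}$. The following is an elementary case of the polarization inequalities for Brownian motion (see [Be.]).

**Lemma A.** *For $t>0$, $x\in\Omega$ and any $z$ with $z_d>1$,*

$$\mathbf P_x(T>t)\le\mathbf P_{\hat x}(T>t)\qquad\text{and}\qquad p_t(x,z)\le p_t(\hat x,z).$$

**Proof.** We may assume $x_d<1$. Start $X$ at $x$, and let $\sigma$ be its hitting time of $\{x_d=1\}$. Put $Y_s=\hat X_s$ for $s\le\sigma$ and $Y_s=X_s$ for $s\ge\sigma$. By the reflection principle, $Y$ is a Brownian motion started at $\hat x$.

Before time $\sigma$ the path $Y$ stays in $\{x_d\ge1\}\subset\Omega$, and afterwards it coincides with $X$. So $Y$ survives up to time $t$ whenever $X$ does, which is the first inequality.

If moreover $X_t$ lies in a Borel set $A\subset\{x_d>1\}$, then $\sigma<t$ and $Y_t=X_t$. Therefore $\int_Ap_t(x,z)\,dz\le\int_Ap_t(\hat x,z)\,dz$, and the second inequality follows by continuity. QED
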